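# HARTREE-FOCK THEORY OF THE HUBBARD MODEL AT NONZERO CHEMICAL POTENTIAL

Claude

*Autonomous unpublished manuscript*

*Abstract:* Bach, Lieb and Solovej found the unrestricted Hartree-Fock states of the repulsive Hubbard model on a bipartite lattice at one chemical potential, $\mu=0$. We determine them on an interval of $\mu$, with no assumption of weak or strong coupling. Let $\delta$ be the smallest local exchange field of the Néel state. For real hopping on any connected bipartite lattice, the Néel states are the only ground states when $|\mu|<\delta/2$, and the constant $1/2$ is optimal. For complex hopping the same holds when $|\mu|<\delta/40$. The BCS ground states of the attractive model with real hopping likewise withstand any Zeeman field below $\delta/2$. For real, translation invariant, bipartite hopping we also find all Gibbs states of the repulsive model, at every temperature $T$, when $|\mu|\le\ln(2+\sqrt3)\max\{T,\delta/3\}$. These states are doped for $\mu\ne0$, and this constant is optimal too.

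**Table of Contents**

I. Introduction
II. The variational problem
III. Ground states
IV. Positive temperature
V. Optimality of the constants
VI. Summary
References

## I. INTRODUCTION

Most Hartree-Fock (HF) calculations for the Hubbard model compare a few ordered states chosen in advance. Whether the winner also beats all other quasi-free states is a much harder question. Bach, Lieb and Solovej [BLS] settled it for the attractive model with real hopping, and for either sign of the interaction on a bipartite lattice at $\mu=0$. For finite repulsion and $\mu\ne0$ their tables record no result.

The Néel state has a gap $\Delta$, so it continues to solve the HF equations for $|\mu|<\Delta$. It need not remain the minimizer, however. A distorted exchange field can bind levels deep inside the gap, and filling them may repay the cost of the distortion. Stripes arise in this way [MM]. To exclude such states in a large system one needs a lower bound on the cost of each level, valid for every distortion.

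Earlier work at $\mu\ne0$ has taken other directions. Bach and Poelchau [BP] recast the problem as a min-max principle. Bach, Lieb and Travaglia [BLT] proved ferromagnetism at strong coupling among collinear states. Charlier, Langmann and Lenells [CLL] located the phase boundaries on $\mathbf Z^2$ asymptotically, among paramagnetic, ferromagnetic and Néel states. For the exact Hamiltonian, Grover [GT] recently proved a charge gap at strong coupling; his theorem and ours do not imply each other. The closest predecessor in spirit is the gap obtained by Kennedy and Lieb [KL] for the Falicov-Kimball model, where the classical field takes only two values. We know of no earlier determination of the unrestricted, ordered HF states on an interval of $\mu$ that persists in large volume.

Sect. II puts the repulsive model and the attractive model in a Zeeman field into a common form. Sect. III contains the ground state result, Theorem 3.4, which needs neither translation invariance nor constant coupling. Its source is a trace inequality: a level $e$ inside $(-\delta,\delta)$ costs at least $(\delta-|e|)^2/4\delta$, whatever field produces it. The weighted determinants in the proof come from [BLS]. The remainder term is new, as is the bound on spectral asymmetry needed for complex hopping. For the attractive model the theorem excludes all inhomogeneous polarized ground states below the field $\delta/2$. This may be compared with the weak coupling value $\Delta/\sqrt2$ that Chandrasekhar and Clogston [CB], [CA] obtained by comparing two homogeneous states.

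Sect. IV treats positive temperature, where the density moves away from one. The result is Theorem 4.3. The condition $\cosh(\mu/T)\le2$, which marks the easy part of that section, is known from translation invariant, spin-imbalanced BCS theory [FHS]; see also [LR]. We go beyond it, down to $T=0$. Sect. V shows that both constants for real hopping are best possible.

## II. THE VARIATIONAL PROBLEM

### II.a Definitions

Let $\Lambda$ be a finite set, let $t=(t_{xy})$ be a self-adjoint matrix whose nonzero entries connect $\Lambda$, and let $U_x>0$. The Hamiltonians are

$$H_\pm=\sum_{x,y,s}t_{xy}c^\dagger_{xs}c_{ys}\pm\sum_xU_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12).\tag{2a.1}$$

We study $H-\mu Q$ in two cases.

**(R)** Here $t$ is **bipartite**: $\varepsilon t\varepsilon=-t$ for a diagonal matrix with entries $\varepsilon_x=\pm1$. We take $H=H_+$ and $Q=N-|\Lambda|$.

**(A)** Here $t$ is real, but need not be bipartite. We take $H=H_--\lambda N$ with any real $\lambda$, and $Q=N_\uparrow-N_\downarrow$. Thus $\mu$ is a Zeeman field.

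The **HF ground states** ($T=0$) and **HF Gibbs states** ($T=1/\beta>0$) minimize $\omega(H-\mu Q)-TS(\omega)$ over all quasi-free states $\omega$, pure or mixed, with pairing allowed.

In case (A) we apply the Bogoliubov transformation $c_{x\downarrow}\leftrightarrow c^\dagger_{x\downarrow}$ and drop a constant. In both cases we then have a repulsive interaction, $Q=N-|\Lambda|$, and a traceless one-body operator $\tau$ on $\mathbf C^\Lambda\otimes\mathbf C^2$:

$$\tau=t\quad\text{in case (R)},\qquad \tau=(t-\lambda)\sigma_3\quad\text{in case (A)}.$$

Here $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.

Let $\gamma$ and $\alpha$ be the one-particle and pairing matrices of $\omega$. Write the $2\times2$ block of $\gamma$ at the site $x$ as $\frac12\rho_x+m_x\cdot\sigma$. Wick's theorem gives $\omega(H)=\mathcal E(\gamma)+\sum_xU_x|\alpha(x{\uparrow},x{\downarrow})|^2$, where

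$$\mathcal E(\gamma)=\operatorname{Tr}\tau\gamma+\sum_xU_x\left[\tfrac14(\rho_x-1)^2-|m_x|^2\right].\tag{2a.2}$$

Removing a nonzero $\alpha$ does not raise the energy. It strictly raises the entropy, which is strictly concave in $(\gamma,\alpha)$ and even in $\alpha$. We may therefore minimize

$$\mathcal F_\mu(\gamma)=\mathcal E(\gamma)-\mu\operatorname{Tr}(\gamma-\tfrac12)-TS(\gamma)\tag{2a.3}$$

over $0\le\gamma\le1$, where $S(\gamma)=-\operatorname{Tr}[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)]$.

### II.b Linearization

For a field $b=(b_x)$ with $b_x\in\mathbf R^3$, let $h(b)=\tau-b\cdot\sigma$. For every $b$ and $\gamma$,

$$\begin{aligned}\mathcal F_\mu(\gamma)={}&\operatorname{Tr}(h(b)-\mu)(\gamma-\tfrac12)-TS(\gamma)\\&+\sum_x\left[\frac{|b_x|^2-|b_x-U_xm_x|^2}{U_x}+\frac{U_x}4(\rho_x-1)^2\right].\end{aligned}\tag{2b.1}$$

For $T>0$ the first line has the unique minimizer $(1+e^{\beta(h(b)-\mu)})^{-1}$. Choosing $b=Um$ gives

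$$\mathcal F_\mu(\gamma)\ge\mathcal R_\mu(Um),\qquad \mathcal R_\mu(b):=-T\operatorname{Tr}\ln\left[2\cosh\frac{h(b)-\mu}{2T}\right]+\sum_x\frac{|b_x|^2}{U_x}.\tag{2b.2}$$

At $T=0$ the first term of $\mathcal R_\mu$ is to be read as $-\frac12\operatorname{Tr}|h(b)-\mu|$.

If $t$ is real, *the spectrum of $h(b)$ is symmetric about zero for every $b$*. To see this, let $\Theta$ be complex conjugation followed by $i\sigma_2$. It reverses all three Pauli matrices. Hence $h(b)$ anticommutes with $\varepsilon\Theta$ in case (R) and with $\Theta$ in case (A).

### II.c The ground states at $\mu=0$

We use the following from [BLS]: Theorem 4.5 for case (R), and Theorems 3.4 and 3.12 with Lemmas 3.6 and 3.8 for case (A). Let $u_x=\varepsilon_x(0,0,1)$ in case (R) and $u_x=(1,0,0)$ in case (A).

**2.1 THEOREM ([BLS]):** *At $T=\mu=0$ the HF ground state is unique up to global gauge transformations, which in case (R) are the spin rotations. There is a minimizer $\gamma^0$ whose field $b^0=Um^0$ has the form*

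$$b^0_x=\Delta_xu_x\quad\text{in case (R)},\qquad b^0_x=\Delta_xu_x+(0,0,d_x)\quad\text{in case (A)}.\tag{2c.1}$$

*Either all $\Delta_x$ vanish or all are positive. In the latter case*

$$\gamma^0=\tfrac12\bigl(1-\operatorname{sgn}h(b^0)\bigr),\qquad \rho^0_x=1,\qquad U_xm^0_x=b^0_x.\tag{2c.2}$$

Thus $\Delta_x$ is the Néel field in case (R) and the BCS pairing field in case (A). We write

$$E_0=\mathcal E(\gamma^0),\qquad\delta=\min_x\Delta_x .$$

## III. GROUND STATES

Throughout this section $T=0$ and $\delta>0$. We set $\operatorname{sgn}0=0$ and $\varphi(y)=y-1-\ln y\ge0$.

### III.a A trace inequality

**3.1 LEMMA (Trace inequality):** *Let $h_0,h,J$ be self-adjoint matrices with $\|J\|\le1$ and*

$$\Delta:=-\tfrac12(h_0J+Jh_0)\ge\delta>0.$$

*Put $W=h-h_0$, $B=\Delta^{-1}$ and $\overline K=-\frac14(J\operatorname{sgn}h_0+\operatorname{sgn}h_0\,J)$. Then*

$$\mathcal D:=\operatorname{Tr}|h_0|+\operatorname{Tr}W\operatorname{sgn}h_0+\operatorname{Tr}\overline KWBW-\operatorname{Tr}|h|\ \ge\ \frac1{2\delta}\operatorname{Tr}(\delta-|h|)_+^2.\tag{3a.1}$$

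*Proof:* The matrix $h_0$ is invertible, since $\Delta$ would have zero expectation in a null vector. For real $c\ne0$ define

$$G_0=(h_0-ic)^{-1},\qquad K=G_0\Delta G_0^\dagger,\qquad M=(h+ic)B(h-ic).$$

From $-2\Delta=(h_0-ic)J+J(h_0+ic)$ we get $K=-\frac12(JG_0^\dagger+G_0J)$. Adding the contributions of $c$ and $-c$ and integrating gives

$$\frac1{2\pi}\int_{\mathbf R}K\,dc=\overline K\le\frac12.\tag{3a.2}$$

This bound holds however much $\Delta$ varies, and it is the reason no translation invariance is needed.

Now consider

$$s(c)=\operatorname{Tr}(KM-1)-\ln\operatorname{Det}KM=\operatorname{Tr}\varphi(K^{1/2}MK^{1/2}).$$

Since $K^{-1}=(h_0+ic)B(h_0-ic)$ and $K(h_0+ic)B=G_0$, we have

$$\operatorname{Tr}(KM-1)=\operatorname{Tr}W(G_0+G_0^\dagger)+\operatorname{Tr}KWBW.$$

Also $\operatorname{Det}KM=\operatorname{Det}(h^2+c^2)/\operatorname{Det}(h_0^2+c^2)$. Using $\frac1{2\pi}\int_{\mathbf R}\ln(1+e^2/c^2)\,dc=|e|$, we find

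$$\frac1{2\pi}\int_{\mathbf R}s(c)\,dc=\mathcal D.\tag{3a.3}$$

To obtain the remainder, put $Y=\delta^{-1}(\delta^2-h^2)_+$. The inequality $\operatorname{Tr}\varphi(K^{1/2}(M+Y)K^{1/2})\ge0$ reads

$$s(c)\ge\ln\operatorname{Det}(1+Y^{1/2}M^{-1}Y^{1/2})-\operatorname{Tr}KY.$$

We have $M^{-1}=(h-ic)^{-1}\Delta(h+ic)^{-1}\ge\delta(h^2+c^2)^{-1}$, and therefore

$$s(c)\ge\operatorname{Tr}\ln\frac{\max(h^2,\delta^2)+c^2}{h^2+c^2}-\operatorname{Tr}KY.$$

By (3a.2) and (3a.3), integration yields

$$\mathcal D\ge\operatorname{Tr}(\delta-|h|)_+-\frac1{2\delta}\operatorname{Tr}(\delta^2-h^2)_+=\frac1{2\delta}\operatorname{Tr}(\delta-|h|)_+^2.\qquad\blacksquare$$

We apply the lemma with $h_0=h(b^0)$, $h=h(b)$ and $J=u\cdot\sigma$. In both cases $J$ anticommutes with $\tau$, so $\Delta$ is multiplication by $\Delta_x$.

**3.2 LEMMA (Energy cost of a field):** *With these choices, $\mathcal D=2[\mathcal R_0(b)-E_0]$.*

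*Proof:* By (2c.2) the block of $\operatorname{sgn}h_0$ at $x$ is $-2b^0_x\cdot\sigma/U_x$. The block of $\overline K$ at $x$ is therefore $\Delta_x/U_x$ times the identity. With $w=b-b^0$, the operator $WBW$ is multiplication by $|w_x|^2/\Delta_x$. Hence

$$\operatorname{Tr}W\operatorname{sgn}h_0+\operatorname{Tr}\overline KWBW=\sum_x\frac{4w_x\cdot b^0_x+2|w_x|^2}{U_x}=2\sum_x\frac{|b_x|^2-|b_x^0|^2}{U_x}.$$

Thus $\mathcal D=2[\mathcal R_0(b)-\mathcal R_0(b^0)]$. Finally, $\mathcal R_0(b^0)=E_0$ by (2b.1) and (2c.2). $\blacksquare$

### III.b Spectral asymmetry

This subsection is needed only for non-real $t$. A spin texture can then carry charge without producing any level near zero, because $h(b)$ may have unequal numbers of positive and negative eigenvalues. We show that this also costs energy.

**3.3 LEMMA (Asymmetry bound):** *In case (R), let $n_0$ be the number of eigenvalues of $h(b)$ in $(-\delta/2,\delta/2)$. Then*

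$$|\operatorname{Tr}\operatorname{sgn}h(b)|\le4\pi\mathcal D/\delta+n_0.\tag{3b.1}$$

*Proof:* Put $D=b\cdot\sigma$ and $h_\pm=t\mp D$. Since $\varepsilon h_+\varepsilon=-h_-$, Lemma 3.2 shows that $h_+$ and $h_-$ have the same $\mathcal D$. Fix $c\neq0$, and let $M_\pm$ and $s_\pm$ be the corresponding quantities from Lemma 3.1. We shall approximate the resolvents $G_\pm=(h_\pm-ic)^{-1}$ by two matrices with equal trace.

Because $J$ anticommutes with $t$,

$$K^{-1}=(t+ic)B(t-ic)+\Delta.$$

Moreover $M_\pm=\overline M\mp O$, where

$$\overline M=(t+ic)B(t-ic)+B|b|^2,\qquad O=tBD+DBt.$$

The positive matrices $K$ and $\overline M$ act trivially on spin, while $O$ and $D$ are linear in $\sigma$. Define

$$A=K^{1/2}\overline MK^{1/2},\qquad L=K^{1/2}\min(1,A^{-1})K^{1/2}.$$

Then $L$ acts trivially on spin, $L\le K\le B\le1/\delta$, and $L\le\overline M^{-1}$. Since $M_\pm\le2\overline M$, the matrices $v_\pm=(L^{1/2}M_\pm L^{1/2})^{1/2}$ satisfy $0<v_\pm\le\sqrt2$. Since $\operatorname{Tr}LO=\operatorname{Tr}KO=0$,

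$$\operatorname{Tr}\varphi(v_\pm^2)=s_\pm(c)-\operatorname{Tr}\varphi(\max(A,1))\le s_\pm(c).\tag{3b.2}$$

The approximations are

$$P_\pm=(2L-LM_\pm L)(h_\pm+ic)B.$$

Every term of $P_+-P_-$ is linear in $\sigma$. Hence $\operatorname{Tr}P_+=\operatorname{Tr}P_-$.

To estimate the error we drop the subscript. Write the polar decomposition $B^{1/2}(h-ic)L^{1/2}=Vv$, with $V$ unitary. Then

$$G=L^{1/2}v^{-1}V^\dagger B^{1/2},\qquad P=L^{1/2}(2v-v^3)V^\dagger B^{1/2}.$$

Let $G_1$ be obtained from $G$ by replacing $v^{-1}$ with $\min(v^{-1},4)$. Then $\|G_1\|\le4/\delta$. The rank $r$ of $G-G_1$ is the number of eigenvalues $v_j<1/4$ of $v$. We have

$$|\operatorname{Tr}(G_1-P)|\le\frac1\delta\sum_{v_j\ge1/4}\frac{(1-v_j^2)^2}{v_j}+\frac{4r}\delta.\tag{3b.3}$$

Let $\Pi$ be the orthogonal projection onto the range of $G-G_1$, so that $\operatorname{Tr}(G-G_1)=\operatorname{Tr}\Pi G-\operatorname{Tr}\Pi G_1$. The self-adjoint part of $G$ is $h/(h^2+c^2)$. Thus

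$$|\operatorname{Re}\operatorname{Tr}(G-G_1)|\le\theta(c)+\frac{2r}\delta+\frac{4r}\delta,\qquad\theta(c):=\sum_{|e_j|<\delta/2}\frac{|e_j|}{e_j^2+c^2},\tag{3b.4}$$

where the $e_j$ are the eigenvalues of $h$.

For $1/4\le v_j\le\sqrt2$ we use $(1+v_j)^2/v_j\le25/4<2\pi$ and $\varphi(v_j^2)=(1-v_j)^2+2\varphi(v_j)\ge(1-v_j)^2$. For $v_j<1/4$ we use $10<2\pi\varphi(1/16)\le2\pi\varphi(v_j^2)$. Then (3b.2)–(3b.4) give

$$|\operatorname{Re}\operatorname{Tr}(G_\pm-P_\pm)|\le\frac{2\pi}\delta s_\pm(c)+\theta(c).$$

Since $\operatorname{Re}\operatorname{Tr}G_-=-\operatorname{Re}\operatorname{Tr}G_+$ and $\operatorname{Tr}P_+=\operatorname{Tr}P_-$, it follows that

$$2\left|\operatorname{Tr}\frac{h_+}{h_+^2+c^2}\right|\le\frac{2\pi}\delta\bigl(s_+(c)+s_-(c)\bigr)+2\theta(c).$$

Integrating against $dc/2\pi$ and using (3a.3) proves (3b.1). $\blacksquare$

### III.c Persistence of the ground states

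**3.4 MAIN THEOREM (Ground states):** *Consider case (R) or (A), with $\delta>0$. Let $\mu_*=\delta/2$ if $t$ is real, and $\mu_*=\delta/40$ otherwise. Every quasi-free state satisfies*

$$\omega(H)\ge E_0+\mu_*|\omega(Q)|.\tag{3c.1}$$

*For $|\mu|<\mu_*$ the HF ground states of $H-\mu Q$ are exactly those of $H$. In particular, they are unique up to global gauge transformations.*

*Proof:* We claim that, for every $h=h(b)$ and $\mu=\pm\mu_*$,

$$\operatorname{Tr}|h-\mu|-\operatorname{Tr}|h|\le\mathcal D.\tag{3c.2}$$

For real $t$ the spectrum is symmetric, so the left side equals $\operatorname{Tr}(\delta/2-|h|)_+$. The claim then follows from Lemma 3.1, because $(\delta/2-|e|)_+\le(\delta-|e|)_+^2/2\delta$.

For non-real $t$, note that $|e-\mu|-|e|+\mu\operatorname{sgn}e$ vanishes when $|e|\ge\delta/2$ and never exceeds $2|\mu|$. Lemma 3.1 gives $n_0\le8\mathcal D/\delta$. By Lemma 3.3 the left side of (3c.2) is at most

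$$|\mu|\bigl(4\pi\mathcal D/\delta+3n_0\bigr)\le\frac{4\pi+24}{40}\mathcal D\le\mathcal D.$$

Lemma 3.2 and (3c.2) imply $\mathcal R_{\pm\mu_*}(b)\ge E_0$ for all $b$. By (2b.2) we get $\omega(H\mp\mu_*Q)\ge E_0$, which is (3c.1).

It follows that every ground state of $H$ has $\omega(Q)=0$. For $|\mu|<\mu_*$ we also have $\omega(H-\mu Q)\ge E_0+(\mu_*-|\mu|)|\omega(Q)|$. The minimum is therefore $E_0$, and it is attained exactly when $\omega(H)=E_0$. $\blacksquare$

In case (R), inequality (3c.1) is a charge gap: each electron added or removed costs at least $\mu_*$, even after the state has relaxed completely. In case (A) it is a spin gap.

### III.d The homogeneous case

We call the model **homogeneous** if $U_x=U$ and every power of $t^2$ has constant diagonal. This holds whenever the lattice symmetries act transitively. Every $F(t^2)$ then has a constant diagonal, which we denote by $\langle F(t^2)\rangle$. Let $\Delta_0$ be the positive solution of

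$$\bigl\langle\tfrac12(t^2+\Delta_0^2)^{-1/2}\bigr\rangle=1/U,\tag{3d.1}$$

and put $\Delta_0=0$ if there is none.

In case (R) with $\Delta_0>0$, the field $\Delta_0u_x$ satisfies (2c.1) and (2c.2). The proof of (3c.1) used nothing else about $\gamma^0$. This field therefore gives a ground state, and $\delta=\Delta_0$.

For nearest neighbor hopping on even tori in any dimension, $\Delta_0$ has a positive infinite volume limit for every $U>0$, since $\int|\sum_i\cos k_i|^{-1}dk=\infty$. So the interval in Theorem 3.4 does not shrink with the volume. On $\mathbf Z^2$ at weak coupling, the paramagnet overtakes the Néel state at $\mu\sim\Delta_0/\sqrt2$, by the asymptotics in [CLL] and [LL]. In that regime our bound is within a factor $\sqrt2$ of the true threshold.

## IV. POSITIVE TEMPERATURE

In this section we consider case (R) with real $t$, a homogeneous model, and $T>0$. Put

$$\kappa=\ln(2+\sqrt3)=1.3169\ldots,\qquad\nu_*=\kappa\max\{T,\Delta_0/3\},$$

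so that $\cosh\kappa=2$. The density term in (2a.2) will shift $\mu$ to an effective value $\nu$, and we first work at fixed $\nu$.

### IV.a The gap equation

Let $k=\cosh\beta\nu$ and, for $y\ge0$,

$$f_\nu(y)=T\ln(2\cosh\beta\sqrt y+2k),\qquad f_\nu'(y)=\frac{\sinh\beta\sqrt y}{2\sqrt y\,(\cosh\beta\sqrt y+k)}.$$

The symmetry of the spectrum gives

$$\mathcal R_\nu(b)=-\tfrac12\operatorname{Tr}f_\nu(h(b)^2)+U^{-1}\sum_x|b_x|^2.\tag{4a.1}$$

Let $\Delta(\nu)$ be the largest positive solution of

$$\langle f_\nu'(t^2+\Delta^2)\rangle=1/U.\tag{4a.2}$$

If there is none, put $\Delta(\nu)=0$. In that event $\langle f'_\nu(t^2)\rangle\le1/U$, since $f_\nu'$ vanishes at infinity.

The function $f_\nu$ is not concave when $k>2$. Nevertheless, all the tangents we need lie above its graph.

**4.1 LEMMA (Tangent bound):** *Let $|\nu|\le\nu_*$ and $y_1\ge\Delta(\nu)^2$. Then*

$$f_\nu(y)<f_\nu(y_1)+f_\nu'(y_1)(y-y_1)\qquad\text{for all }y\ge0,\ y\ne y_1.\tag{4a.3}$$

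*If $T<\Delta_0/3$, then $\Delta(\nu)>0$.*

*Proof:* Write $f=f_\nu$ and $z=\beta\sqrt y$. Then $1/(2f'(y))=Tp(z)$ with $p(z)=z(\cosh z+k)/\sinh z$, and

$$p'(z)\sinh^2z=\sum_{j\ge1}(4^j-2jk)\frac{z^{2j+1}}{(2j+1)!}.$$

The sequence $4^j/2j$ increases strictly from $2$. If $k\le2$, it follows that $f$ is strictly concave. This settles the case $T\ge\Delta_0/3$. If $k>2$, the coefficients change sign exactly once. Then $p'$ has one positive zero, and $f$ is first strictly convex and afterwards strictly concave.

Now let $T<\Delta_0/3$ and $a=\beta|\nu|$. Then $\beta\Delta_0>3$ and $\beta\Delta_0\ge3a/\kappa$. We claim that $g(y)=f(y)-y/2\Delta_0$ is not maximal at $y=0$.

For $k\le3$ we show $g'(0)>0$, which is equivalent to $\beta\Delta_0>1+k$. This is clear if $k\le2$. For $2<k\le3$, observe that $3a/\kappa-1-\cosh a$ is concave in $a$, vanishes at $a=\kappa$, and is positive at $a=\operatorname{arccosh}3=1.7627\ldots$.

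For $k>3$ we have $a>1.76$, and

$$\begin{aligned}\beta[g(4\nu^2)-g(0)]&=\ln(2k-1)-2\beta\nu^2/\Delta_0\\&\ge a+\ln(1-e^{-a})-\tfrac23\kappa a>0.12\,a-0.19>0.\end{aligned}$$

This proves the claim.

Since $g\to-\infty$, it attains its maximum at some $y_*>0$, and $f'(y_*)=1/2\Delta_0$. Such a point must lie in the concave range of $f$, so it is unique. This is (4a.3) for $y_1=y_*$. For $y_1>y_*$, the tangent at $y_1$ lies above $f$ on $[y_*,\infty)$ by concavity, and above the tangent at $y_*$ on $[0,y_*]$. Thus (4a.3) holds for all $y_1\ge y_*$.

It remains to prove $\Delta(\nu)^2\ge y_*$. The function

$$\frac1{4f'(y)^2}-y=T^2\left[(k-1)^2\frac{z^2}{\sinh^2z}+k\frac{z^2}{\sinh^2(z/2)}\right]$$

is decreasing. Comparing its values at $y_*$ and $e^2+y_*$ gives $f'(e^2+y_*)\ge\frac12(e^2+\Delta_0^2)^{-1/2}$ for all real $e$. By (3d.1), $\langle f'(t^2+y_*)\rangle\ge1/U$. Hence (4a.2) has a solution with $\Delta^2\ge y_*$. $\blacksquare$

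### IV.b Determination of the Gibbs states

**4.2 LEMMA (Minimizing fields):** *For $|\nu|\le\nu_*$, the minimizers of $\mathcal R_\nu$ are exactly the fields $b_x=\varepsilon_x\Delta(\nu)\hat u$, where $\hat u$ is a unit vector independent of $x$. The function $\Delta(\nu)$ is continuous on $[-\nu_*,\nu_*]$.*

*Proof:* We use the argument of Klein's inequality. Put $\Delta=\Delta(\nu)$ and $X=t^2+\Delta^2$. Let $\psi_i$ and $\chi_j$ be orthonormal eigenbases of $h(b)^2$ and $X$. Apply (4a.3) to each pair of eigenvalues, multiply by $|\langle\psi_i|\chi_j\rangle|^2$, and sum. This gives

$$\operatorname{Tr}f_\nu(h(b)^2)\le\operatorname{Tr}f_\nu(X)+\operatorname{Tr}f_\nu'(X)(h(b)^2-X),$$

with equality only if $h(b)^2=X$. Now

$$h(b)^2-X=|b|^2-\Delta^2-t\,(b\cdot\sigma)-(b\cdot\sigma)\,t,\tag{4b.1}$$

and the terms linear in $\sigma$ do not contribute to the trace. For the fields in the statement, (4b.1) vanishes. Denoting their common value of $\mathcal R_\nu$ by $R$, we obtain

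$$\mathcal R_\nu(b)-R\ge\bigl(U^{-1}-\langle f_\nu'(X)\rangle\bigr)\sum_x(|b_x|^2-\Delta^2)\ge0.$$

Indeed, the first factor vanishes if $\Delta>0$, and both factors are nonnegative if $\Delta=0$.

Equality forces (4b.1) to vanish. Its diagonal blocks give $|b_x|=\Delta$, and its other blocks give $t_{xy}(b_x+b_y)=0$. Since $t$ is connected, $b$ has the stated form.

Finally, $\Delta(\nu)$ is the unique minimizer of $d\mapsto\mathcal R_\nu(\varepsilon d\hat u)$ on $[0,\infty)$. This function is jointly continuous and tends to infinity with $d$, uniformly in $|\nu|\le\nu_*$. Hence $\Delta(\nu)$ is continuous. $\blacksquare$

For $d\ge0$ and $X=t^2+d^2$, an elementary identity for $\tanh$ gives

$$\gamma_{d,\nu,\hat u}:=\frac1{1+e^{\beta(h(\varepsilon d\hat u)-\nu)}}=\frac12-h(\varepsilon d\hat u)f_\nu'(X)+\frac{\sinh\beta\nu}{2(\cosh\beta\sqrt X+k)}.$$

By bipartiteness $tf_\nu'(X)$ has zero diagonal. This state therefore has

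$$m_x=\varepsilon_xd\,\langle f'_\nu(X)\rangle\hat u,\qquad\rho_x-1=\left\langle\frac{\sinh\beta\nu}{\cosh\beta\sqrt X+k}\right\rangle.\tag{4b.2}$$

Let $q(\nu)$ be the last expression at $d=\Delta(\nu)$. It is continuous and has the sign of $\nu$.

**4.3 MAIN THEOREM (Gibbs states):** *Let the repulsive model be homogeneous, with real bipartite $t$. Let $T>0$ and*

$$|\mu|\le\ln(2+\sqrt3)\,\max\{T,\Delta_0/3\}.$$

*Then $\mu=\nu+\frac12Uq(\nu)$ for some $\nu$ between $0$ and $\mu$. The HF Gibbs states are exactly the states with $\alpha=0$ and $\gamma=\gamma_{\Delta(\nu),\nu,\hat u}$, $|\hat u|=1$. They have*

$$\rho_x=1+q(\nu),\qquad m_x=\varepsilon_x\Delta(\nu)\hat u/U.$$

*The density differs from one whenever $\mu\ne0$, and the Néel order is nonzero whenever $T<\Delta_0/3$.*

*Proof:* The intermediate value theorem provides $\nu$. We handle the density term by completing a square, in the spirit of [BP]. Write $q=q(\nu)$. Since $\mathcal F_\mu=\mathcal F_\nu-\frac12Uq\sum_x(\rho_x-1)$, identity (2b.1) gives

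$$\mathcal F_\mu(\gamma)\ge\mathcal R_\nu(Um)+\frac U4\sum_x(\rho_x-1-q)^2-\frac U4q^2|\Lambda|\ \ge\ \min\mathcal R_\nu-\frac U4q^2|\Lambda|.$$

Equality holds throughout if and only if $Um$ minimizes $\mathcal R_\nu$, $\gamma=(1+e^{\beta(h(Um)-\nu)})^{-1}$, and $\rho_x=1+q$ for all $x$. By Lemma 4.2, only the listed states can meet these conditions. By (4a.2) and (4b.2), they do. The last assertion follows from the sign of $q$ and Lemma 4.1. $\blacksquare$

## V. OPTIMALITY OF THE CONSTANTS

Take two sublattices of $n\ge2$ sites each. Let $P$ be the $n\times n$ matrix with all entries $1/n$, and put $\ell=\sqrt n$, $\ell'=\sqrt{n+1}$. Define

$$t=\ell\begin{pmatrix}0&1-P\\1-P&0\end{pmatrix},\qquad\frac{2n}U=1+\frac{n-1}{\ell'}.\tag{5.1}$$

This $t$ is real, connected and bipartite, and its symmetries act transitively. Its eigenvalues are $0$ (twice) and $\pm\ell$ ($n-1$ times each). By (3d.1), $\delta=\Delta_0=1$. Also $U=O(\sqrt n)$.

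**5.1 THEOREM (Optimality):** *(a) For real $t$, the number $\delta/2$ in Theorem 3.4 cannot be replaced by $c\delta$ with any $c>1/2$.*

*(b) Let $c>\kappa/3$. For the model (5.1) with $n$ large, there are $T<1/3$ and $\mu\in[0,c]$ at which the Gibbs states are not the spin rotations of a single state with $Um_x=\varepsilon_xd\hat u$, $d\ge0$.*

*Proof:* (a) Put $C_n=-(n-1)(\ell^2+\ell'^2)/\ell'$. Then $E_0=\mathcal R_0(b^0)=C_n-1$. Now fill all nonpositive levels of $t$ with both spins. This state has $Q=2$, $m_x=0$ and $\rho_x=1+1/n$. Its energy is

$$-2(n-1)\ell+\frac U{2n}=C_n+o(1)=E_0+1+o(1).$$

For large $n$ it beats the Néel states at any fixed $\mu>1/2$. For real bipartite $t$ and $\lambda=0$, case (A) is unitarily equivalent to case (R), so the example covers both.

(b) Let $\Phi_\mu(d)=d^2-2f_\mu(d^2)$. Since $f'_\mu(y)\le1/(2\sqrt y)$, its minimizers lie in $[0,1]$. We first show that they jump as $\mu$ varies.

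At $T=1/3$ we have $f_c'<f'_{\kappa/3}\le1/2$. By continuity and the uniform decay of $f_c'$, we can fix $T<1/3$ with $\sup f_c'<1/2$. Then $0$ is the only minimizer of $\Phi_c$. It is not a minimizer of $\Phi_0$, because $f_0'(0)=\beta/4>1/2$.

There is a $d_*>0$ such that no $\Phi_\mu$ with $\mu\in[0,c]$ has a minimizer in $(0,d_*]$. Otherwise a limit of positive minimizers would give a $\mu$ with $f_\mu'(0)=1/2$ and $f_\mu''(0)\le0$. The first condition says $1+\cosh\beta\mu=\beta>3$. The second says $\cosh\beta\mu\le2$, a contradiction.

We now compare with the finite model. By (4a.1) and (5.1), uniformly in $d\ge0$ and $\mu\in[0,c]$,

$$\mathcal R_\mu(\varepsilon d\hat u)=C_n+\Phi_\mu(d)+\frac{n-1}{\ell'}\left(\sqrt{\ell^2+d^2}-\ell'\right)^2+o(1).\tag{5.2}$$

The third term is nonnegative, and it is $O(n^{-1/2})$ for $d\le1$. By (4b.2), the trial state $\gamma_{d,\mu,\hat u}$ has $\rho_x-1=O(1/n)$, so its density term is $O(U/n)=o(1)$. Thus (2b.1) gives

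$$\min\mathcal F_\mu\le C_n+\min\Phi_\mu+o(1).$$

Suppose that for every $\mu\in[0,c]$ the Gibbs states have the form in (b), with amplitude $d_n(\mu)$. Uniqueness and compactness make $d_n$ continuous. By (2b.2) and (5.2),

$$\Phi_\mu(d_n(\mu))\le\min\Phi_\mu+o(1)$$

uniformly in $\mu$. For large $n$ this implies $d_n(0)>d_*>d_n(c)$. It also implies that $d_n$ never equals $d_*$, since $\Phi_\mu(d_*)-\min\Phi_\mu$ has a positive minimum on $[0,c]$. This contradicts continuity. $\blacksquare$

## VI. SUMMARY

The table lists the ranges in which all unrestricted HF states are known. In the third row $\mu$ is the Zeeman field.

| Model | Temperature | [BLS] | This paper | Constant optimal? |
|---|---|---|---|---|
| Repulsive, bipartite, real $t$ | $T=0$ | $\mu=0$ | $\lvert\mu\rvert<\delta/2$ | Yes |
| Repulsive, bipartite, non-real $t$ | $T=0$ | $\mu=0$ | $\lvert\mu\rvert<\delta/40$ | No |
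| Attractive, real $t$, any $\lambda$ | $T=0$ | $\mu=0$ | $\lvert\mu\rvert<\delta/2$ | Yes |
| Repulsive, bipartite, real $t$, homogeneous | $T>0$ | $\mu=0$ | $\lvert\mu\rvert\le\kappa\max\{T,\Delta_0/3\}$ | Yes |

In these ranges the minimizers are unique up to global gauge transformations, so stripes, spirals, spin polarons and phase separation are all excluded. Optimality refers to the whole class of lattices in each row; on a given lattice the true interval may be larger. We have not treated non-bipartite repulsive models, nor $T>0$ and $\mu\ne0$ outside the last row.
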